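\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem*{Que*}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\operatorname{I}}

\title[Completions of partial Hadamard matrices]{Completions of partial Hadamard matrices with repeated columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partial Hadamard matrix with at most seven missing rows can be completed to a Hadamard matrix, and this fails for eight missing rows. We prove that every partial Hadamard matrix can be completed once each of its columns is repeated $2^t$ times, where $t$ depends only on the number of missing rows. We also prove that no fixed number of repetitions is enough for all matrices. This solves the asymptotic form of the completion problem for Hadamard matrices.
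\end{abstract}
\maketitle

\section{Introduction}

A \emph{partial Hadamard matrix} is a $k\times n$ matrix $P$ with entries $\pm1$ and pairwise orthogonal rows. We call $r=n-k$ its \emph{defect}, so the Hadamard matrices are those of defect zero. A \emph{completion} of $P$ is a Hadamard matrix of order $n$ that contains the rows of $P$. The completion problem asks when one exists. For $k=1$ this is the existence problem for Hadamard matrices, on which see \cite{EKLO26}.

Positive results are known at both ends of the range of $k$. Shrikhande and Bhagwandas \cite{SB70}, Vijayan \cite{Vij76} and Hall \cite{Hal77} treated the first few values of the defect, and Verheiden \cite{Ver78} proved that a completion exists whenever $r\le7$. This is false for $r=8$, see Example \ref{ex:eight}. Special families of larger defect are studied in \cite{KSK23}. At the other end, write $P^{(m)}$ for the matrix obtained from $P$ by repeating every column $m$ times. The asymptotic existence theorem of Seberry \cite{Seb76} says that, if $P$ has a single row, then $P^{(2^t)}$ has a completion for all large $t$. We extend this to any number of rows, with an exponent that is controlled by the defect alone.

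\begin{Thm*}
For every $r$ there is an integer $t(r)$ such that $P^{(2^t)}$ has a completion for every partial Hadamard matrix $P$ of defect $r$ and every $t\ge t(r)$.
\end{Thm*}

Verheiden's theorem says that one can take $t(r)=0$ for $r\le 7$. In the language of orthogonal arrays our theorem reads as follows.

\begin{Cor*}
Consider a two-level orthogonal array of strength two with $n$ runs and $f$ factors. If every run is repeated $2^t$ times, where $t\ge t(n-f-1)$, then factors can be added until the array is saturated.
\end{Cor*}

The dependence on the defect cannot be removed.

\begin{Thm*}
For every $m_0$ there is a partial Hadamard matrix $P$ such that $P^{(m)}$ has no completion for any $m\le m_0$.
\end{Thm*}

Together the two theorems answer the following question: the first part positively, the second part negatively.

\begin{Que*}
Does every partial Hadamard matrix have a completion after its columns have been doubled sufficiently often? Is a bounded number of doublings enough?
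\end{Que*}

This is the common extension of the questions answered by Seberry and Verheiden, although we have not found it stated in print in this form. We do not decide which matrices have a completion without any repetition. That problem contains the Hadamard conjecture.

Both proofs work with the lattice whose Gram matrix is $n\Id_n-P^{\top}P$. For the first theorem we twist copies of this lattice by signs until its distinguished vectors have coordinates $\pm1$. The twisting is related to Craigen's method of weaving \cite{Cra95}, and the induction is modelled on the column reduction used in the exact synthesis of quantum circuits \cite{GS13}. The obstruction behind the second theorem is that a unimodular lattice of large minimum must be scaled by a large factor before it has integral coordinates, see Conway and Sloane \cite{CS89}. Our task there is to make such lattices occur.

\section{Preliminaries}

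We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, and $e_1,e_2,\ldots$ for the standard basis vectors. Kronecker products of Hadamard matrices are Hadamard matrices. In particular, every power of two is the order of one.

\begin{Ex}\label{ex:eight}
Let $H$ be a Hadamard matrix of order $4$. Then $H^{(3)}$ has defect $8$. A vector orthogonal to its rows sums to zero on each of the four triples of equal columns, so it cannot have entries $\pm1$. Hence $H^{(3)}$ has no completion.
\end{Ex}

\begin{Rem}\label{rem:double}
If $H$ is a completion of $P$, then $\left(\begin{smallmatrix}H&H\\H&-H\end{smallmatrix}\right)$ is a completion of $P^{(2)}$, up to the order of the columns. So it is enough to prove our first theorem for one value of $t$ that is bounded in terms of $r$.
\end{Rem}

\begin{Ex}\label{ex:unbiased}
For every power $c$ of $4$ there are Hadamard matrices $A$ and $B$ of order $c$ such that $AB/\sqrt c$ is a Hadamard matrix as well. For $c=4$ let $A$ have entries $-1$ on the diagonal and $1$ elsewhere, and let $B$ be obtained from $A$ by negating the first row. Then $AB=4\Id_4-2aa^{\top}$, where $a$ is the first column of $A$, and this matrix has entries $\pm2$. For the other values of $c$ take Kronecker powers.
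\end{Ex}

A lattice $\Lambda\subseteq\R^d$ of full rank is \emph{integral} if it is contained in its dual $\Lambda^*$, and \emph{unimodular} if $\Lambda=\Lambda^*$. Its \emph{minimum} is the least value of $|x|^2$ for $0\ne x\in\Lambda$. The orthogonal sum of $j$ copies of $\Lambda$ is denoted by $\Lambda^j$. We rely on three classical theorems.

\begin{Thm}[Seberry \cite{Seb76}]\label{thm:seberry}
For every positive integer $n$ there is a $j\ge0$ such that $2^jn$ is the order of a Hadamard matrix.
\end{Thm}

\begin{Thm}[{Kneser \cite{Kne57}, see also \cite[\S106]{OM63}}]\label{thm:kneser}
If $U$ is a unimodular lattice of rank at least $5$, then the $\Z[1/2]$-module generated by $U$ has an orthonormal basis.
\end{Thm}

\begin{Thm}[{Conway and Thompson, see \cite[Ch.~II, Thm.~9.5]{MH73}}]\label{thm:ct}
The largest minimum of a unimodular lattice of rank $d$ tends to infinity with $d$.
\end{Thm}

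The next lemma is the lattice version of what is known as Zarhin's trick.

\begin{Lem}\label{lem:zarhin}
If $\Lambda$ is an integral lattice, then $\Lambda^8$ is contained in a unimodular lattice of the same rank.
\end{Lem}

\begin{proof}
Let $\delta=[\Lambda^*:\Lambda]$ and write $\delta-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integer $4\times4$ matrix $Q$ with $Q^{\top}Q=(\delta-1)\Id_4$. It acts on $(\Lambda^*)^4$ and preserves $\Lambda^4$. Put
\[
U=\{(x,Qx+y):\ x\in(\Lambda^*)^4,\ y\in\Lambda^4\}.
\]
The inner product of $(x,Qx+y)$ and $(x',Qx'+y')$ is congruent modulo $\Z$ to $\delta\langle x,x'\rangle$, which is an integer. So $U$ is integral. It contains $\Lambda^8$ with index $\delta^4$, and $\Lambda^8$ has determinant $\delta^8$. Hence $U$ has determinant one.
\end{proof}

\section{A flattening theorem}

The aim of this section is to turn finitely many vectors of equal length into vectors with entries $\pm1$, all by the same isometry. To make this possible, each vector may be tensored with a Hadamard matrix of its own.

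\begin{Def}
A \emph{configuration of dimension $r$} is a nonempty finite set $S\subseteq\R^r$ with $|v|^2=r$ for all $v\in S$. It is \emph{flat} if $S\subseteq\{\pm1\}^r$. It is \emph{integral} if it spans $\R^r$ and all inner products of its elements are integers.
\end{Def}

\begin{Def}\label{def:twist}
Let $S$ be a configuration of dimension $r$ and let $m$ be a power of two. Choose a linear isometry $\Gamma\colon\R^r\otimes\R^m\to\R^{rm}$ and, for each $v\in S$, a Hadamard matrix $K_v$ of order $m$. The configuration
\[
\{\Gamma(v\otimes\kappa):\ v\in S,\ \kappa\text{ a column of }K_v\}
\]
of dimension $rm$ is called a \emph{twist} of $S$. We call the vectors $\Gamma(v\otimes\kappa)$ the \emph{descendants} of $v$.
\end{Def}

\begin{Lem}\label{lem:trans}
A twist of a twist of $S$ is a twist of $S$.
\end{Lem}

\begin{proof}
Let $m,\Gamma,K_v$ and $m',\Gamma',K'_{v'}$ be the data of the two twists. For $v\in S$ consider the vectors $\kappa\otimes\kappa'$, where $\kappa$ is a column of $K_v$ and $\kappa'$ is a column of $K'_{\Gamma(v\otimes\kappa)}$. These are $mm'$ pairwise orthogonal vectors with entries $\pm1$, so they are the columns of a Hadamard matrix. Use these matrices and the isometry $\Gamma'\circ(\Gamma\otimes\Id_{m'})$.
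\end{proof}

\begin{Lem}\label{lem:dyadic}
An integral configuration $S$ of dimension $r$ has a twist that is contained in $\Z[1/2]^{8r}$.
\end{Lem}

\begin{proof}
The group $\Lambda$ generated by $S$ is an integral lattice. Take $m=8$ and any Hadamard matrices $K_v$. The vectors $v\otimes\kappa$ lie in $\Lambda^8$. By Lemma \ref{lem:zarhin} and Theorem \ref{thm:kneser} some isometry maps $\Lambda^8$ into $\Z[1/2]^{8r}$.
\end{proof}

The following lemma is the heart of the argument. It rotates pairs of coordinates by $45$ degrees, and each vector of the configuration may choose its own pairs.

\begin{Lem}\label{lem:pairs}
Let $S$ be a configuration of dimension $r=2c$, where $c$ is a power of $4$. For each $v\in S$ fix a partition of $\{1,\ldots,r\}$ into pairs. Then $S$ has a twist, of some dimension $rm$, with the following property. The absolute values of the entries of any descendant of $v$ are the $r$ numbers
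\[
\frac{|v_i+v_j|}{\sqrt2},\quad\frac{|v_i-v_j|}{\sqrt2}\qquad(\{i,j\}\text{ a pair chosen for }v),
\]
each repeated $m$ times.
\end{Lem}

\begin{proof}
For $v\in S$ let $a_v\colon\{1,\ldots,r\}\to\Z/c\Z$ be a map whose fibres are the pairs chosen for $v$. Let $Z=(\Z/c\Z)^S$ and $m=|Z|$. We identify $\R^m$ with $\R^Z$, which is a tensor product of copies of $\R^c$, one for each element of $S$. Let $\Pi_i$ be the permutation matrix on $\R^Z$ that sends $e_z$ to $e_{z+a(i)}$, where $a(i)=(a_u(i))_{u\in S}$.

Take $A$ and $B$ from Example \ref{ex:unbiased}, and let $\hat A$ be the Kronecker product with $A$ in every factor. Let $B_v$ be the Kronecker product with $\Id_c$ in the factor $v$ and $B/\sqrt c$ in all other factors. Then $K_v=\hat AB_v$ is a Kronecker product of Hadamard matrices. Finally let $H$ be a Hadamard matrix of order $r$ and define
\[
\Gamma(e_i\otimes\kappa)=\frac{He_i}{\sqrt r}\otimes\frac{\Pi_i\hat A^{\top}\kappa}{\sqrt m}.
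\]
This is an isometry, because the vectors $He_i/\sqrt r$ are orthonormal and the matrices $\Pi_i\hat A^{\top}/\sqrt m$ are orthogonal.

Let $\kappa$ be a column of $K_v$. Then $\xi=\hat A^{\top}\kappa/\sqrt m$ is a column of $\sqrt m\,B_v$. So there is a $y\in\Z/c\Z$ such that $\xi(z)=\pm\sqrt c$ if $z_v=y$, and $\xi(z)=0$ otherwise. The entry of $\Gamma(v\otimes\kappa)$ in position $(h,z)$ is
\[
\frac1{\sqrt r}\sum_{i=1}^r H_{hi}\,v_i\,\xi(z-a(i)).
\]
Only the two indices $i,j$ with $a_v(i)=a_v(j)=z_v-y$ contribute. The entry is therefore
\[
\frac{\varepsilon H_{hi}v_i+\varepsilon'H_{hj}v_j}{\sqrt2}
\]
with signs $\varepsilon,\varepsilon'$ that do not depend on $h$. The columns $i$ and $j$ of $H$ are orthogonal. Thus, for fixed $z$, the absolute value is $|v_i+v_j|/\sqrt2$ for $c$ values of $h$ and $|v_i-v_j|/\sqrt2$ for the other $c$ values. Each pair $\{i,j\}$ arises from exactly $m/c$ elements $z$.
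\end{proof}

\begin{Thm}\label{thm:flat}
Every integral configuration whose dimension is a power of two has a flat twist.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:trans} we may twist repeatedly. By Lemma \ref{lem:dyadic} we can start from a configuration in $\Z[1/2]^\ell$, where $\ell\ge8$ is a power of two. Call $x\in\Z^\ell$ a \emph{model} of a vector $v$ if the list of absolute values of the entries of $v$ arises, up to order and a positive scalar, by repeating the corresponding list for $x$ a number of times. After clearing denominators, all vectors of our configuration have models of the same squared length $N$, and $N$ is a power of two.

Suppose that for every vector of the current configuration we choose a model $x$ and a partition of the $\ell$ coordinates of $x$ into pairs. If necessary, we first tensor with a Hadamard matrix of order two, so that the dimension is twice a power of $4$. This does not change the models. Then we apply Lemma \ref{lem:pairs}, using the chosen pairs in each repetition of $x$. The numbers $x_i+x_j$ and $x_i-x_j$, taken over all pairs, form a model of every descendant.

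If $N>1$, then $x$ has an even number of odd entries and an even number of even entries. So we can pair entries of equal parity. The integers $(x_i\pm x_j)/2$ then form a model of squared length $N/2$. After finitely many steps every vector has a model of squared length one, that is, with a single nonzero entry.

From now on we pair every nonzero entry with a zero, and the remaining zeros among themselves. Each such step keeps the entries of the model in $\{0,\pm1\}$ and doubles the number of nonzero entries. After $\log_2\ell$ steps every vector has a model in $\{\pm1\}^\ell$. Then all entries of the vector have the same absolute value, which is one because the squared length equals the dimension.
\end{proof}

\section{Completions}

We first arrange that the defect is a power of two.

\begin{Lem}\label{lem:pad}
Let $P$ be a partial Hadamard matrix of defect $r\ge1$. There are $j\ge0$ and a partial Hadamard matrix $P'$ that contains the rows of $P^{(2^j)}$ and whose defect is a power of two. Both $j$ and the defect of $P'$ are bounded in terms of $r$.
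\end{Lem}

\begin{proof}
Let $Q$ and $Q'$ be partial Hadamard matrices with $\ell$ columns, of defects $d$ and $d'$. If $Q''$ consists of some of the rows of $Q'$, possibly none, then
\[
\begin{pmatrix}Q&Q\\Q''&-Q''\end{pmatrix}
\]
is a partial Hadamard matrix. Its defect can be any integer in $[d+d',d+\ell]$.

Let $P$ have $n$ columns. If $n\ge3r$, take $Q=Q'=P$. The interval then contains $[2r,4r]$, in which there is a power of two. If $n<3r$, let $Q'$ be a Hadamard matrix of order $\ell=2^in$, which exists by Theorem \ref{thm:seberry}, and let $Q=P^{(2^i)}$. The interval then contains $[d,2d]$, in which there is again a power of two. Only finitely many $n$ occur in this case, so $i$ and $\ell$ are bounded in terms of $r$.
\end{proof}

\begin{Thm}\label{thm:main}
For every $r$ there is an integer $t(r)$ such that $P^{(2^t)}$ has a completion for every partial Hadamard matrix $P$ of defect $r$ and every $t\ge t(r)$.
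\end{Thm}

\begin{proof}
By Remark \ref{rem:double} and Lemma \ref{lem:pad} we may assume that $r$ is a power of two. Let $p_1,\ldots,p_n$ be the columns of $P$. The integer matrix $n\Id_n-P^{\top}P$ is $n$ times the orthogonal projection onto $\ker P$. It is positive semidefinite of rank $r$, and its diagonal entries equal $r$. So there are vectors $v_1,\ldots,v_n\in\R^r$ with
\[
\langle p_a,p_b\rangle+\langle v_a,v_b\rangle=n\delta_{ab},
\]
and the set $S=\{v_1,\ldots,v_n\}$ is an integral configuration. Let $m$, $\Gamma$ and $K_v$ be the data of a flat twist of $S$, as in Theorem \ref{thm:flat}. After negating columns of the $K_v$ we can assume that each of these columns has first entry $1$.

For $1\le a\le n$ and a column $\kappa$ of $K_{v_a}$ put
\[
c_{a,\kappa}=\begin{pmatrix}p_a\otimes\kappa\\ \Gamma(v_a\otimes\kappa)\end{pmatrix}\in\{\pm1\}^{nm}.
\]
We have
\[
\langle c_{a,\kappa},c_{b,\kappa'}\rangle
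=\bigl(\langle p_a,p_b\rangle+\langle v_a,v_b\rangle\bigr)\langle\kappa,\kappa'\rangle
=n\delta_{ab}\langle\kappa,\kappa'\rangle,
\]
which is zero unless $a=b$ and $\kappa=\kappa'$. So these $nm$ vectors are the columns of a Hadamard matrix. The rows of the upper block that belong to the first entry of $\kappa$ form the matrix $P^{(m)}$.

It remains to bound $m$. The elements of $S$ lie on the sphere of radius $\sqrt r$ in $\R^r$, and distinct elements have distance at least one. So $|S|$ is bounded in terms of $r$. The inner products are integers in $[-r,r]$. Thus, for given $r$, there are only finitely many possibilities for $S$ up to isometry, and $m$ can be chosen to depend only on the isometry class of $S$.
\end{proof}

\begin{Cor}
Consider a two-level orthogonal array of strength two with $n$ runs and $f$ factors. If every run is repeated $2^t$ times, where $t\ge t(n-f-1)$, then the array extends to one of strength two with $2^tn-1$ factors.
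\end{Cor}

\begin{proof}
Code the levels by $\pm1$. The factors and the all-ones vector are the rows of a partial Hadamard matrix of defect $n-f-1$. In a completion, the rows other than the all-ones vector are balanced and pairwise orthogonal, so they are the factors of an array of strength two.
\end{proof}

\begin{Cor}
If there are $n-r$ pairwise orthogonal vectors in $\{\pm1\}^n$, then there is a Hadamard matrix of order $2^{t(r)}n$.
\end{Cor}

\section{Matrices that need many repetitions}

In this section rows of matrices are regarded as random variables. All probability spaces are finite and all probabilities are rational. After splitting points we may therefore assume, whenever convenient, that the measure is uniform. Pairwise orthogonal random variables with values $\pm1$ are then the rows of a partial Hadamard matrix, and repeating its columns does not change their joint distribution.

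We first construct variables with values $0,\pm1$ that are nonzero with probability $1/4$. The reflection used here is similar to the switching of Godsil and McKay \cite{GM82}.

\begin{Lem}\label{lem:switch}
For every $\mu>0$ there are a unimodular lattice $U\subseteq\R^d$ of minimum greater than $\mu$, random vectors $x,y,z$ and an orthogonal matrix $R$ such that:
\begin{enumerate}
\item the entries of $x$ and $y$ lie in $\{0,\pm1\}$, and $\E[xx^{\top}]=\frac14\Id$;
\item $Rx=(z,y)$;
\item the values of $z$ generate the lattice $2U$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Theorem \ref{thm:ct} there is a unimodular lattice $U_0$ of minimum greater than $\mu$ whose rank $d_0\ge8$ is a power of two. By Theorem \ref{thm:kneser} we can assume that it generates $\Z[1/2]^{d_0}$ over $\Z[1/2]$. Fix a basis of $2U_0$. Let $q\ge d_0$ be a power of two that exceeds the $\ell^1$-norms of the basis vectors and satisfies $q\Z^{d_0}\subseteq2U_0$. Put $d=q^2$ and $U=U_0^{d/d_0}$. The copies of the fixed basis are the columns of a $d\times d$ matrix $D$, and they form a basis of $2U$.

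Let $v$ be zero with probability $3/4$ and otherwise uniformly distributed on the vectors $\pm qe_1,\ldots,\pm qe_d$. Then $v\in2U$ and $\E[vv^{\top}]=\frac14\Id_d$. Let $L$ be a large even integer and put
\[
C=L\Id_d+D^{\top}D,\qquad C^{-1}=(\gamma_{ij})=L^{-1}\Id_d+O(L^{-2}).
\]
Here and below the implied constants do not depend on $L$.

We couple $v$ with a random vector $\eta\in\{0,\pm1\}^d$ such that
\begin{equation}\label{eq:eta}
\E[\eta\eta^{\top}]=C^{-1},\qquad \E[v\eta^{\top}]=\tfrac12DC^{-1}.
\end{equation}
We use the following disjoint events. For $i<j$, with probability $|\gamma_{ij}|$, let $v=0$ and $\eta=e_i+\operatorname{sgn}(\gamma_{ij})e_j$. For each $i$, with probability
\[
\pi_i=\gamma_{ii}-\sum_{j\ne i}|\gamma_{ij}|=L^{-1}+O(L^{-2}),
\]
let $\eta=e_i$ and let $v$ have conditional mean $DC^{-1}e_i/(2\pi_i)$. This is possible for large $L$, since that vector tends to $De_i/2$, an interior point of the convex hull of the vectors $\pm qe_j$. These events have total probability $O(L^{-1})$. On the rest of the space let $\eta=0$, and distribute $v$ so that it has the prescribed law. Every value of $v$ occurs there with positive probability. The equations \eqref{eq:eta} hold by construction.

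Now put $\sigma=\frac12C\eta-D^{\top}v$. This is an integer vector, because $L$ is even and all inner products in $2U$ are divisible by $4$. It satisfies $\sigma_i=\frac12L\eta_i+O(1)$, and \eqref{eq:eta} gives
\begin{equation}\label{eq:sigma}
\E[v\sigma^{\top}]=0,\qquad \E[\sigma\sigma^{\top}]=\tfrac14(C-D^{\top}D)=\tfrac14L\Id_d.
\end{equation}

Given $v$ and $\eta$, we choose independent vectors $s_1,\ldots,s_d\in\{0,\pm1\}^L$. The entries of $s_i$ have sum $\sigma_i$ and are arranged in uniformly random order, so only the number of nonzero entries has to be specified. If $\eta_i\ne0$, this number is $|\sigma_i|$, and then all entries of $s_i$ lie in $\{0,\eta_i\}$. If $\eta_i=0$, the number is $|\sigma_i|$ with probability $1-\theta_i$, and with probability $\theta_i$ it is $L$ or $L-1$, according to the parity of $\sigma_i$.

The expected number of nonzero entries of $s_i$ is an affine function of $\theta_i$. At $\theta_i=0$ it equals $\E|\sigma_i|\le\E\sigma_i^2=L/4$. At $\theta_i=1$ it is $L-O(1)$. So there is a rational $\theta_i\in[0,1]$ for which it equals $L/4$. With this choice every entry of $s=(s_1,\ldots,s_d)$ has second moment $1/4$. By symmetry and $\E\sigma_i^2=L/4$, distinct entries of $s_i$ are orthogonal. Every entry of $s_i$ has conditional mean $\sigma_i/L$, so by \eqref{eq:sigma} it is also orthogonal to the entries of $v$ and of the other $s_j$. Thus $w=(v,s)$ satisfies $\E[ww^{\top}]=\frac14\Id$.

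Let $F$ be the matrix whose $i$th column consists of $De_i$, followed by ones in the positions of $s_i$ and zeros elsewhere. Then
\[
F^{\top}F=C,\qquad F^{\top}w=D^{\top}v+\sigma=\tfrac12C\eta .
\]
The orthogonal matrix $\Id-2FC^{-1}F^{\top}$ therefore maps $w$ to $w-F\eta=(z,y)$. Here $z=v-D\eta$, and $y$ is obtained from $s$ by subtracting $\eta_i$ from every entry of $s_i$. So the entries of $y$ lie in $\{0,\pm1\}$. The values of $z$ lie in $2U$. They include all $qe_j$ and, for each $i$, a vector congruent to $-De_i$ modulo $q\Z^d$. Hence they generate $2U$.

Finally let $H$ be a Hadamard matrix of order $d=q^2$ and put $x=(Hv/q,s)$. The matrix $H/q$ is orthogonal, and $Hv/q$ is zero or, up to sign, a column of $H$. So $x$ has the required properties.
\end{proof}

To fill in the zeros we use an exchange argument of the kind that is familiar from integral designs \cite{GJ73}. Let $\Omega$ be a set with $4w$ elements. We call its subsets of size $w$ \emph{quarters}. A multiset of quarters is \emph{resolvable} if it is a sum of partitions of $\Omega$ into four quarters.

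\begin{Lem}\label{lem:absorb}
Let $\mathcal A$ and $\mathcal B$ be multisets of quarters. Suppose that there is an integer $c$ such that every point lies in exactly $c$ more members of $\mathcal A$ than of $\mathcal B$. Then there is a multiset $\mathcal C$ of quarters such that $\mathcal A+\mathcal C$ and $\mathcal B+\mathcal C$ are both resolvable.
\end{Lem}

\begin{proof}
Consider the free abelian group on the quarters, modulo the subgroup generated by the partitions. Write $[X]$ for the class of $X$. Let $X$ and $X'$ be quarters that contain $a$ but not $b$. Choose a quarter $Y$ that contains $b$ and is disjoint from $X\cup X'$. Then
\[
[X]+[Y]=[X-a+b]+[Y-b+a],
\]
because the same two quarters complete both sides to a partition. The same holds for $X'$. So $\delta(a,b)=[X]-[X-a+b]$ depends only on $a$ and $b$. The definition gives $\delta(a,b)=-\delta(b,a)$ and $\delta(a,b)+\delta(b,b')=\delta(a,b')$ for distinct $a,b,b'$. Hence $\delta(a,b)=\varphi(a)-\varphi(b)$ for some function $\varphi$. Any two quarters are connected by exchanges, so $[X]=\gamma+\sum_{a\in X}\varphi(a)$ with a constant $\gamma$.

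Counting incidences gives $|\mathcal A|-|\mathcal B|=4c$. The class of $\mathcal A-\mathcal B$ is therefore $c\,(4\gamma+\sum_{a\in\Omega}\varphi(a))$. This is $c$ times the class of a partition, hence zero. Thus $\mathcal A+\mathcal R_1=\mathcal B+\mathcal R_2$ with resolvable $\mathcal R_1$ and $\mathcal R_2$. Complete each member of $\mathcal A$ to a partition, and let $\mathcal A'$ be the multiset of added quarters. Then $\mathcal C=\mathcal A'+\mathcal R_2$ has the required property.
\end{proof}

\begin{Thm}\label{thm:unbounded}
For every $m_0$ there is a partial Hadamard matrix $P$ such that $P^{(m)}$ has no completion for any $m\le m_0$.
\end{Thm}

\begin{proof}
Apply Lemma \ref{lem:switch} with $\mu=64m_0^2$. Note that $|z|^2=|x|^2-|y|^2$ is an integer with mean $d/4$. Let $c\ge d$ be an integer that bounds $|z|^2$. Given $x$, choose $u\in\{0,\pm1\}^{4c-d}$ uniformly among the vectors with exactly $c-|z|^2$ nonzero entries. Then both $(x,u)$ and $(z,y,u)$ have second moment matrix $\frac14\Id$, and their entries span the same space of functions.

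Let $\mathcal A$ be the multiset of supports of the entries of $(x,u)$, and let $\mathcal B$ be that for $y$. These supports are quarters, and $|x|^2+|u|^2-|y|^2=c$ at every point. Take $\mathcal C$ from Lemma \ref{lem:absorb}. Enlarge the probability space by one independent uniform sign for each member of $\mathcal C$. Let $g$ be the vector of the indicator functions of these members, each multiplied by its sign.

The entries of $(x,u,g)$ are pairwise orthogonal and have equal norm. They fall into quadruples whose supports partition the space. Applying a Hadamard matrix of order $4$ to each quadruple gives a partial Hadamard matrix $P_1$ whose rows span the same space as the entries of $(x,u,g)$. In the same way $(y,g)$ gives a partial Hadamard matrix $P_2$. By Theorem \ref{thm:main} we may assume, after splitting the points once more, that $P_1$ has a completion. Let $P$ be obtained from this completion by replacing the rows of $P_1$ with those of $P_2$. Then $P$ is a partial Hadamard matrix, and the entries of $(z,u)$ are an orthogonal basis of $\ker P$.

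Suppose that $P^{(m)}$ has a completion. The added rows span $\ker P^{(m)}$, and summing over the $m$ copies of each column maps this space onto $\ker P$. So $\ker P$ is spanned by integer-valued functions of absolute value at most $m$. One of them has the form
\[
f=\langle\xi,z\rangle+\langle\zeta,u\rangle\qquad\text{with }\xi\ne0.
\]
The set of values of $(z,u)$ is invariant under $(z,u)\mapsto(z,-u)$. Hence $\langle2\xi,z\rangle$ is always an integer. The values of $z$ generate $2U$, so $4\xi\in U^*=U$ and $16|\xi|^2>\mu$. It follows that
\[
m^2\ge\E f^2\ge\tfrac14|\xi|^2>\frac{\mu}{64}=m_0^2.\qedhere
\]
\end{proof}

\begin{Rem}
By Theorem \ref{thm:unbounded} the least admissible value of $t(r)$ is unbounded. Our proofs say little about its rate of growth: each use of Lemma \ref{lem:pairs} enlarges the dimension exponentially in the size of the configuration. We do not know the least value of $t(8)$, which is positive by Example \ref{ex:eight}.
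\end{Rem}

\end{document}
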